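\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathcal{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Open problem}

\title{Simpler drawing strategies in 3-uniform Strong Ramsey games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the \emph{Strong Ramsey game} $\R(B,G)$, two players $P_1$ and $P_2$ take
turns claiming edges of a hypergraph $B$, with $P_1$ moving first. The first
player to own a copy of $G$ wins, and endless play is a draw. Bowler and
Ortm\"uller proved that $P_2$ can force a draw on the infinite complete
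3-uniform board for every member of an infinite family $\{G_t\}_{t\geq3}$ of
targets. We give a short proof of their theorem. After the opening, $P_2$
follows two fixed rules, and a count shows that $P_1$ cannot win. We also
shorten the proof for their other example, $\hat K_{2,4}^{(3)}$.
\end{abstract}

\maketitle

\section{Introduction}

Beck \cite{Beck} asked whether $P_1$ wins the Strong Ramsey game
$\R(K_{\aleph_0},K_k)$ for every $k$. Hefetz, Kusch, Narins, Pokrovskiy,
Requil\'e and Sarid \cite{HKNPRS} showed that $P_2$ can force a draw on the
infinite complete 5-uniform board for a suitable target, and they posed the
corresponding problem for graphs.

\begin{question}
Is $\R(K_{\aleph_0},G)$ a draw for some finite graph $G$?
\end{question}

Later work has lowered the uniformity, using two kinds of targets. Start with
$K_{2,l}$, where $l\geq3$, and let $\{u,v\}$ be its smaller class. Adding the
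edge $uv$ gives $\hat K_{2,l}$, while adding $s$ pendant edges at $u$ gives
$K_{2,l}(s)$. A graph $G$ becomes a $k$-uniform hypergraph $G^{(k)}$ when $k-2$
new vertices are inserted into all of its edges. David, Hartarsky and Tiba
\cite{DHT} obtained a draw in $\R(K^{(4)}_{\aleph_0},\hat K_{2,4}^{(4)})$. Ai,
Gao, Xu and Yan \cite{AGXY} obtained one for $K_{2,t+1}(t-2)$, $t\geq3$, on two
disjoint copies of $K_{\aleph_0}$. Bowler and Ortm\"uller \cite{BO} then reached
uniformity three. Their main theorem says that $\R(K^{(3)}_{\aleph_0},G_t)$ is a
draw for all $t\geq3$, where
\[
G_t=K^{(3)}_{2,t+1}(t-2).
\]
They also proved that $\R(K^{(3)}_{\aleph_0},\hat K^{(3)}_{2,4})$ is a draw.

In Section~\ref{sec:family} we give a simpler proof of the main theorem. The
proof in \cite{BO}, the only earlier one we know, uses two strategies according
to the progress of $P_1$. For each of them it verifies the three hypotheses of a
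Distraction Lemma, with an extra argument for $t=3$. We instead fix one set $D$
of edges after $2t$ moves of $P_1$ and use one strategy: $P_2$ answers a move in
$D$ by a pairing and any other move by a greedy attack. A count then shows that
all but two edges of a winning copy of $P_1$ would lie in $D$ or contain one
fixed pair of vertices, which is easily ruled out. This needs no Distraction
Lemma and no analysis of threats, and it treats all $t\geq3$ alike.

Several ingredients are taken from earlier work. The opening star, the parity
defence, the overlap estimate in Lemma~\ref{lem:pairing} and the idea of
attacking first at a leaf used by $P_1$ go back to \cite{AGXY}. Postponing the
choice of the center until the star is complete is due to \cite{BO}, and drawing
by endless threats is due to \cite{HKNPRS}.

In Section~\ref{sec:K24} we treat $\hat K^{(3)}_{2,4}$. Here we keep the scheme
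of \cite{HKNPRS,DHT,BO}, in which $P_2$ builds most of the target, blocks the
threats of $P_1$, and then threatens forever. A different opening leaves two
short cases in place of the five in \cite{BO}. Sections~\ref{sec:K24}
and~\ref{sec:family} are independent of each other.

\section{Notation, Definitions and Basic Results}

The board is always $K^{(3)}_{\aleph_0}$, and hypergraphs are identified with
their edge sets. We write $xy$ and $xyz$ for sets of two and three vertices, and
$pw$ for $p\cup\{w\}$ when $p$ is a pair. As in \cite{BO}, $P_1$ is \emph{she},
$P_2$ is \emph{he}, and a vertex is \emph{fresh} while it lies in no claimed
edge. The $i$-th edge claimed by $P_1$ is $e_i$. She has a \emph{threat} if she
owns all edges but one of a copy of the target and the remaining edge is
unclaimed.

A \emph{drawing strategy} for $P_2$ is one against which $P_1$ never wins. By
strategy stealing, $P_2$ has no winning strategy in a Strong Ramsey game (see
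\cite[Section~1]{HKNPRS}). So the game is a draw as soon as he has a drawing
strategy.

\begin{definition}
Let $H$ be a copy of $\hat K^{(3)}_{2,l}$ or $K^{(3)}_{2,l}(s)$. Its
\emph{center} $c$ is the vertex lying in all of its edges, its \emph{main
vertices} $u,v$ form the smaller class of $K_{2,l}$, and its \emph{spines} are
the pairs $cu$ and $cv$. A \emph{page} on these spines is a set $\{cuw,cvw\}$,
where $w\notin\{c,u,v\}$ is any vertex of the board. It is a \emph{page of $H$}
if it is contained in $H$. The \emph{frame} of $H$ is the union of all the
infinitely many pages on its spines.
\end{definition}

We use three immediate facts. Every edge of $H$ contains a spine. Two edges of
$H$ with two common vertices either share a spine or form a page. Every vertex
other than $c,u,v$ lies in exactly two edges of the frame.

\section{\texorpdfstring{$\R(K_{\aleph_0}^{(3)},\hat K_{2,4}^{(3)})$}{The K24-game} is a draw}
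\label{sec:K24}

Throughout this section, $G=\hat K^{(3)}_{2,4}$. Its nine edges form four pages
and the edge $cuv$, so each spine lies in five of them.

\begin{theorem}[{\cite[Theorem 3.1]{BO}}]\label{thm:K24}
The game $\R(K^{(3)}_{\aleph_0},G)$ is a draw.
\end{theorem}

The endgame is covered by the following variant of \cite[Lemma 3.2]{BO}.

\begin{lemma}[Distraction Lemma]\label{lem:distraction}
Suppose that $P_2$ is to move and owns a $\hat K^{(3)}_{2,3}$ with spines $p,q$.
If $P_1$ has no threat and at most three of her edges contain $q$, then he has a
drawing strategy.
\end{lemma}

\begin{proof}
He keeps claiming edges $pw$ with $w$ fresh, and he wins with $qw$ if she leaves
it unclaimed. Suppose that she completes a copy $H$ of $G$ with an edge $g$. Her
other new edges all have the form $qw$; call them \emph{forced}. As she had no
threat, $H$ contains a forced edge.

For any forced edge $qw\in H$, the vertex $w$ lies in no other edge of hers
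except possibly $g$. Hence $\{qw,g\}$ is a page of $H$ and $q$ is a spine. Since
$g$ lies in only one page, $H$ contains only one forced edge. So she owned the
other four edges of $H$ through $q$ from the start, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K24}]
$P_2$ first claims an edge on three fresh vertices. After $e_2$, he names them
$a,b,y$ so that $a\notin e_2$, and he claims $abz$ with $z$ fresh. If $e_3=ayz$,
he exchanges the names $a$ and $b$. In either case he can now claim $ayz$, and
\begin{equation}\label{eq:a}
a\notin e_2\cap e_3.
\end{equation}
Next he claims $abw_1$ with $w_1$ fresh, and then one of $ayw_1,azw_1$. By
symmetry we may assume that it is $ayw_1$. His sixth edge is $abw_2$ with $w_2$
fresh. He continues as follows.
\begin{enumerate}[label=(\arabic*),start=0]
\item If $ayw_2$ is unclaimed, he claims it, and the opening ends.
\item Otherwise he claims $azw_2$. If $azw_1$ is unclaimed on his next turn, he
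claims it, and the opening ends.
\item Otherwise he claims $abw_3$ with $w_3$ fresh, and then one of
$ayw_3,azw_3$.
\end{enumerate}
Say that the opening ends in step $(k)$. Then he has made $7+k$ moves and owns a
$\hat K^{(3)}_{2,3}$ whose spines are $ab$ and one of $ay,az$. Let $T$ be the
time after her next move. Her $8+k$ edges include the first $k+1$ of
\[
e_1,\qquad ayw_2,\qquad azw_1.
\]
Let $X$ be the set of these $k+1$ edges. No two of them share a vertex other
than $a$. She has exactly seven edges outside $X$, among them $e_2$ and $e_3$.

Call a copy of $G$ \emph{open} if it has no edge of $P_2$. An open copy contains
at most one edge of $X$. Indeed, $e_1$ is disjoint from the other two edges. A
copy containing both of those has center $a$ and has $y$ or $w_2$ as a main
vertex, so it contains his edge $ayz$ or his edge $azw_2$. Hence she owns at
most eight edges of any open copy. In particular, she cannot have won up to
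time $T$.

\medskip\noindent
\underline{Case 1}: $P_1$ has no threat at $T$.

By \eqref{eq:a}, at most six of her edges outside $X$ contain one of his two
spines, and at most one edge of $X$ does. The edge containing both spines is
his. So one of his spines lies in at most three of her edges, and
Lemma~\ref{lem:distraction} applies.

\medskip\noindent
\underline{Case 2}: $P_1$ owns eight edges of an open copy $H$ at $T$.

Let $H$ have center $c$ and spines $p,q$. It contains one edge of $X$ and all
seven of her edges outside $X$. Thus $c\neq a$ by \eqref{eq:a}, and so the edges
of $X\setminus H$ avoid $c$.

$P_2$ claims the last edge of $H$. As long as she claims edges of the form $pw$
or $qw$, he replies with the other edge of that page, or arbitrarily if it is
already his. Let $f$ be her first move of another kind, if there is one.

Consider the position after any of these moves of $P_2$, or after $f$. Every
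pair $r\notin\{p,q\}$ lies in at most two of her edges other than $f$. If
$c\in r$, the only candidates are $r\cup p$ and $r\cup q$. If $c\notin r$, they
are $rc$ and one edge of $X$. If she owned at least eight edges of an open copy
$H'$, each spine of $H'$ would lie in at least four of her edges, so its spines
would be $p$ and $q$. As $H$ is no longer open, $H'$ would have a page outside
$H$. This page has no edge of $P_2$, so by his replies it has no edge of $P_1$
either, a contradiction.

Thus she cannot win before or with $f$, and she has no threat after $f$. Since
$c\neq a$, one of his spines is neither $p$ nor $q$. It lies in at most three of
her edges, and Lemma~\ref{lem:distraction} applies.
\end{proof}

\section{\texorpdfstring{$\R(K_{\aleph_0}^{(3)},G_t)$ is a draw for all $t\geq3$}{The Gt-game is a draw for all t at least 3}}
\label{sec:family}

Fix $t\geq3$. A copy of $G_t$ has $3t$ edges and $t+1$ pages, and it is
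contained in its frame. Each vertex other than the center lies in at most $2t-1$
of its edges. The following lemma provides the defence of $P_2$.

\begin{lemma}[Pairing Lemma]\label{lem:pairing}
Let $S$ be a set of $2t$ edges. If some copy of $G_t$ contains $S$, let $D$ be
the frame of one such copy. Otherwise let $D=S$. Then the edges of
$D\setminus S$ can be matched up as partners so that every copy $H$ of $G_t$
containing no two partners has at least $t+1$ edges outside $D$.
\end{lemma}

\begin{proof}
If $D=S$, then $|H\cap D|\leq2t-1$ for every copy $H$, as required. So let $D$
be a frame with center $c$ and main vertices $u,v$. If $j$ of its pages lie in
$S$, then $2(t-j)$ pages have exactly one edge in $S$. Match up the remaining
edges of these $2(t-j)$ pages arbitrarily. In each page disjoint from $S$, match
the two edges with each other.

A copy $H$ without two partners contains at most $j+(t-j)=t$ pages of $D$, so
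its frame is not $D$. If its center is not $c$, then $|H\cap D|\leq2t-1$,
because every edge of $D$ contains $c$. If its center is $c$ and neither $u$ nor
$v$ is a main vertex, then $|H\cap D|\leq4\leq2t-1$. Otherwise, by symmetry, its
spines are $cu$ and $cm$ with $m\neq v$. Then each of its $t+1$ pages
$\{cuw,cmw\}$ has an edge outside $D$, namely $cuw$ if $w=v$ and $cmw$ if
$w\neq v$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.2]{BO}}]\label{thm:family}
For every $t\geq3$, the game $\R(K^{(3)}_{\aleph_0},G_t)$ is a draw.
\end{theorem}

\begin{proof}
After $e_1$, $P_2$ picks fresh vertices $a,b$ and claims $2t-1$ edges $aby$,
each time with a fresh vertex $y$. We call these vertices $y$ \emph{leaves}.
Once $P_1$ has claimed $S=\{e_1,\dots,e_{2t}\}$, he takes $D$ and the partners
from Lemma~\ref{lem:pairing}, and he picks a fresh vertex $z$.

\medskip\noindent
\underline{Claim 1}: After exchanging the names $a$ and $b$ if necessary, the
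following hold.
\begin{enumerate}
\item Every edge of $D\setminus S$ meets $e_1$.
\item No edge of $D$ contains $az$.
\item The set $A$ of edges of $D$ that contain a leaf and one of $a,z$ has at
most $t-1$ elements.
\item An edge of $D$ containing $a$ or $z$ has no fresh vertex other than $z$.
\end{enumerate}

If $D=S$, only (iii) needs an argument. At most $2t-1$ edges of $S$ contain a
leaf, since $e_1$ does not. None of them contains $z$, and none contains both
$a$ and $b$, since the edges $aby$ belong to $P_2$. So we may assume that at
most $t-1$ of them contain $a$.

Now let $D$ be a frame with center $c$ and main vertices $u,v$. As $e_1\in D$,
we may assume that $c,u\in e_1$, which gives (i). The vertex $v$ is not fresh,
because $u$ lies in at most $2t-1$ edges of $S$. Choose the names so that
$a\neq v$. Then the only edges of $D$ containing $a$ or $z$ are $cua$, $cuz$,
$cva$ and $cvz$. This gives (ii) and (iv). The first two of these edges contain
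no leaf, so $|A|\leq2\leq t-1$. This proves Claim~1.

\medskip
$P_2$ now claims $azy_0$ for a leaf $y_0$. If $A=\{rw\mid w\in W\}$ for a pair
$r$ and a set $W$ of $t-1$ leaves, he chooses $y_0\in W$. Here $W$ is determined
by $A$, since $t-1\geq2$. Otherwise any leaf will do. From then on he follows
two rules.
\begin{description}
\item[Defend] If $P_1$ has just claimed an edge of $D$, he claims its partner.
\item[Attack] Otherwise he claims an unclaimed edge $azy$ with $y$ a leaf. If
there is none, he claims $aby$ for a fresh vertex $y$, which becomes a new leaf.
\end{description}
We count $azy_0$ as his first attack. His opening edges and his attacks are
disjoint from $e_1$, so by (i) the required partner is always available. Hence
$P_1$ never owns two partners. By (iv), new leaves lie in no edge of $D$
containing $a$ or $z$, so $A$ does not change.

Suppose that $P_1$ wins with a copy $H$ of $G_t$, and let $k$ be the number of
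edges outside $D$ that she then owns. Lemma~\ref{lem:pairing} gives
$k\geq|H\setminus D|\geq t+1$. Call one of these $k$ edges a \emph{block} if it
has the form $azy$ with $y$ a leaf, and a \emph{stray} otherwise.

\medskip\noindent
\underline{Claim 2}: There are at most two strays.

His attacks alternate with her moves outside $D$, so he attacked $k$ times
before her $k$-th such move. By (ii), she can take an edge $azy$ only by a move
outside $D$. As there were $2t-1$ leaves and he went first, his first $t$
attacks were edges $azy$. One more such edge would have completed his copy of
$G_t$ with spines $ab$ and $az$. So each of the attacks $t+1,\dots,k$ added a
leaf. Just before the $k$-th attack there were
\[
(2t-1)+(k-1-t)=t+k-2
\]
leaves $y$, and all their edges $azy$ were claimed. Exactly $t$ of these edges
were his, so the other $k-2$ were blocks. This proves Claim~2.

\medskip
It follows that $H$ contains at least $(t+1)-2\geq2$ blocks. Suppose that $az$
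is not a spine of $H$. Then any two blocks in $H$ form a page. So $H$ has
exactly two blocks $azy$ and $azy'$, its main vertices are the leaves $y,y'$,
and its center is $a$ or $z$. Hence $H\cap D\subseteq A$, and
\[
3t=|H|\leq(t-1)+2+2,
\]
which is false.

So $az$ is a spine of $H$, and the other spine $r$ contains exactly one of
$a,z$. Let $W$ be the set of vertices $w$ for which $\{azw,rw\}$ is a page of
$H$ without a stray. By Claim~2, $|W|\geq t-1$. For $w\in W$, the edge $azw$ is
not in $D$ by (ii), so it is a block and $w$ is a leaf. The edge $rw$ is not a
block, so it lies in $D$ and hence in $A$. Now (iii) forces $|W|=t-1$ and
$A=\{rw\mid w\in W\}$. By the choice of $y_0$, we have $y_0\in W$, so
$azy_0\in H$. But this edge belongs to $P_2$, a contradiction.
\end{proof}

\end{document}
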